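\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\EE}{\mathbb E}
\newcommand{\ff}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Association schemes of large diameter]{Commutative association schemes of large diameter and Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a primitive commutative association scheme of large diameter is a translation scheme. More precisely, if such a scheme has $n$ points, then either it is a translation scheme on an elementary Abelian group, or each of its graphs has diameter at most $\exp(C\sqrt{\log n\log\log n})$ and spectral gap at least the reciprocal of this number. The constant $C$ is absolute. Nothing is assumed about the number of classes, the valencies, the multiplicities, or the automorphisms.

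Without primitivity, we show that an eigenvalue this close to the valency forces a section of the scheme to carry an Abelian Cayley graph with generators of large order. In both cases the group is constructed from the scheme by means of entropy and martingale estimates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Among commutative association schemes, those invariant under the translations of an Abelian group have the most complete theory \cite{del73,ban84,bro89}. Barg and Skriganov \cite{BS} extended association schemes to measure spaces, and obtained their duality theory for translation schemes. They showed that connected groups admit no spectrally dual partitions, constructed many such partitions on zero-dimensional groups, and proposed a study of general schemes through Gelfand pairs and spherical functions.

If a continuum of classes is allowed \cite{voit}, there are many connected commutative schemes, for instance spheres and other compact symmetric spaces. One may ask which of these can be imitated by schemes in the ordinary sense. The finite counterpart of connectedness is the presence of a relation whose steps are very short compared with the whole space. Such a relation has large diameter and an eigenvalue close to its valency. Discrete tori are examples, and the question is whether this behavior always comes from an Abelian group.

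Several cases have been studied. Pyber \cite{pyb} proved that a distance-regular graph of valency at least three on $n$ vertices has diameter $O(\log n)$. Liebeck and Shalev \cite{LS}, using the classification of finite simple groups, obtained a logarithmic bound for the conjugacy class schemes of non-Abelian simple groups. For Cayley graphs of these groups a polylogarithmic bound was conjectured by Babai \cite{BaSe92}; the first general result, due to Babai and Seress \cite{BaSe88}, was the bound $\exp((1+o(1))\sqrt{\log|G|})$ for alternating groups $G$. Groups and vertex-transitive graphs of diameter at least $n^\epsilon$ are described in \cite{BT,BFT,TT}. These results use either a metric ordering of the classes or a transitive group, and a general scheme has neither. We know of no earlier bound of the form $n^{o(1)}$ for general primitive commutative schemes other than translation schemes.

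\subsection{Overview of the results}
Our main result, Theorem \ref{thm:main}, says that if a graph of a primitive commutative scheme on $n$ points has diameter, or inverse spectral gap, greater than
$$
\exp\big(C\sqrt{\log n\,\log\log n}\,\big),
$$
then the points can be identified with a vector space over a prime field so that all the classes are translation invariant. In particular, the bound holds without exception when $n$ is not a prime power. Theorem \ref{thm:general} is a version for all finite commutative schemes. It applies, for instance, to each finite level of a zero-dimensional scheme given as a projective limit.

The proof uses a spherical function to place the scheme on a sphere of large radius, with the closest points at distance one. The aim is to show that the edge vectors at neighboring points are almost the same. Commutativity gives this only in a weak form: the two sets of vectors have almost the same projections on the direction to any distant point. Consequently, an edge vector with no counterpart at a nearby point would confine the whole scheme to a few thin slabs. A martingale can remain in these slabs only if its covariance degenerates across them, and we find a range of scales on which this does not happen.

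Once edges can be transported, approximate parallelograms close exactly, because distinct points are at distance at least one. This gives commuting permutations of a covering graph. Both multiplications of the adjacency algebra are then used to remove the covering and to prove that the translations preserve all the classes.

Several ingredients are borrowed. The use of entropy to control harmonic functions goes back to Kaimanovich and Vershik \cite{KV}, and the inequality behind Lemma \ref{lem:dim} appears, in other settings, in \cite{EK,BDKY}. Extracting a Euclidean space from a harmonic embedding is the strategy of the proofs of Gromov's theorem in \cite{kle,oza}. Closing parallelograms at the minimum distance follows the classical proofs of the theorems of Jordan and Bieberbach, and Lemma \ref{lem:mult} is an analog of Schur's multiplier theorem \cite{wie}. Diameter bounds through spherical realizations of bounded dimension are due to Godsil \cite{god88}; here the dimension is unrestricted.

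\vspace*{.05in}{\em Outline:} Section \ref{sec:sphere} introduces the spherical realization. Section \ref{sec:walk} contains the estimates for random walks, and Section \ref{sec:transport} constructs the parallel transport of edges. The main theorems are proved in Section \ref{sec:groups}, and Section \ref{sec:appl} gives two applications.

\vspace*{.05in}{\em Further directions:} We expect that the bound can be lowered to a power of $\log n$, in analogy with Babai's conjecture, but we have not proved this. Hamming schemes on six symbols show that one cannot go below the order $\log n$. The main loss in our argument comes from counting the slabs by the kissing number estimate \eqref{eq:k}. We also leave open the case of noncommutative schemes.

\vspace*{.05in}{\em Remarks on notation:} The letters $c,C$ denote positive absolute constants that may change from line to line, and $C_\eta$ depends only on a parameter $\eta$. Vectors have the Euclidean norm $|\cdot|$, operators have the Hilbert--Schmidt norm $\|\cdot\|$, and $\circ$ denotes the entrywise product of matrices.

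\section{Association schemes and their spherical realizations}\label{sec:sphere}

\subsection{Definitions}
A {\em commutative association scheme} $\cX$ on a finite set $X$ is a partition of $X\times X$ into classes $R_i$ with the following properties: $R_0$ is the diagonal, the transpose $R_{i'}$ of $R_i$ is a class, and the adjacency matrices $A_i$ span a commutative algebra $\fA$. This algebra is also closed under $\circ$, and its elements have constant diagonal. A {\em class function} is a function on $X\times X$ constant on the classes. The {\em graphs of $\cX$} are the undirected graphs $R_i\cup R_{i'}$, $i\ne0$.

The scheme is {\em primitive} if all its graphs are connected. Equivalently, no nontrivial equivalence relation is a union of classes. It is a {\em translation scheme} if $X$ is an Abelian group whose translations preserve every class. If an equivalence relation is a union of classes, then each of its blocks carries a commutative {\em subscheme}, and the set of blocks carries a commutative {\em quotient scheme} \cite[Sect.~II.9]{ban84}.

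The {\em normalized eigenvalues} of a regular graph are its eigenvalues divided by the valency. The {\em spectral gap} is one minus the second largest of them.

\subsection{Realization on a sphere}
\begin{proposition}\label{prop:real}
Suppose that a graph of a commutative scheme has normalized eigenvalue $1-\lambda$, $\lambda>0$. Then some quotient scheme has a graph with a connected component $\Gamma$, of valency $k$ say, whose vertex set can be placed on a sphere of radius $R\ge(2\lambda)^{-1/2}$ about the origin of a Euclidean space so that:

(i) the distance $|x-y|$ is a class function;

(ii) distinct points are at distance at least $1$, and adjacent points are at distance $1$;

(iii) $\frac1k\sum_{y\sim x}y=\big(1-\frac1{2R^2}\big)x$ for every vertex $x$.

\noindent If the scheme is primitive, then $\Gamma$ is a graph of the scheme itself.
\end{proposition}
\begin{proof}
Take a primitive idempotent $E$ belonging to the given eigenvalue, and put $\varphi(x,y)=\operatorname{Re}E(x,y)/E(x,x)$. This class function is the Gram matrix of unit vectors $\xi(x)$. By the relation between the two eigenvalue matrices \cite[Thm.~II.3.5]{ban84}, the average of $\xi$ over the neighbors of $x$ in $R_i\cup R_{i'}$ equals $\varphi_i\xi(x)$, where $\varphi_i$ is the value of $\varphi$ on $R_i$.

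Pass to the quotient by the relation $\xi(x)=\xi(y)$, which is trivial in the primitive case. The averaging identity persists, because each graph of the quotient lifts to a union of graphs with a common value of $\varphi$. Choose a graph of the quotient for which this value, $1-\lambda_0$, is largest. Then $0<\lambda_0\le\lambda$. Take a component of this graph, and multiply $\xi$ by $R=(2\lambda_0)^{-1/2}$.
\end{proof}

From now on $X$ denotes the vertex set of $\Gamma$, placed on the sphere, and $\fA$ is the algebra of its subscheme. We assume that $|X|\le n$, where $n\ge16$, and that
\begin{equation}\label{eq:R}
\log R\ge C_0\sqrt{L\log L},\qquad L=\log n .
\end{equation}
Two absolute constants have to be chosen. A small $\eta\in(0,1/4]$ is fixed in the proof of Proposition \ref{prop:line}, and $C_0$ is then taken sufficiently large. Put
$$
d=2+L/\log R .
$$
By \eqref{eq:R},
\begin{equation}\label{eq:d}
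(d+\log L)\log d\le (C/C_0)\log R .
\end{equation}
The {\em steps} at $x$ are the $k$ unit vectors of the set $N(x)=\{y-x: y\sim x\}$. Distinct steps at the same point are at distance at least $1$.

Commutativity enters the geometric part of the proof through the following lemma.

\begin{lemma}\label{lem:match}
For all $x,y,y'\in X$ there is a bijection $w\mapsto w'$ from $N(y)$ to $N(y')$ such that
$$
|\ip{w-w'}{x-y}|\le 2|y-y'|\qquad\text{for all }w\in N(y).
$$
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$. Since $(A_iA)(x,y)=(AA_i)(x,y)$ for all $i$, there is a bijection $w\mapsto u$ from $N(y)$ to $N(x)$ such that $(x,y+w)$ and $(x+u,y)$ lie in the same class. Comparing distances gives $\ip{w+u}{x-y}=0$. Similarly there is a bijection $u\mapsto w'$ onto $N(y')$ with $\ip{w'+u}{x-y'}=0$. Subtracting, we get $\ip{w-w'}{x-y}=\ip{w'+u}{y-y'}$.
\end{proof}

\section{Random walks on the scheme}\label{sec:walk}
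Let $(X_t)$ be the random walk with the symmetric transition matrix $P=\frac12(I+A/k)$, and write $\mu_x^t=P^t(x,\cdot)$. By Proposition \ref{prop:real}(iii), the expected increment at $x$ is $-x/(4R^2)$, a vector of length $1/(4R)$. Thus for $1\le t\le R$ the displacement $X_t-X_0$ is a martingale with bounded increments plus a vector of length at most $1$. In this range
\begin{equation}\label{eq:mom}
\EE|X_t-X_0|^2\le Ct,\qquad \EE\ip v{X_t-X_0}^4\le Ct^2\quad(|v|=1).
\end{equation}

\subsection{Entropy and dimension}
The entropy $H(t)$ of $\mu_x^t$ does not depend on $x$. With $D$ denoting relative entropy, we have
$$
h(t):=H(t+1)-H(t)=\sum_yP(x,y)\,D(\mu_y^t\,\|\,\mu_x^{t+1}).
$$
In particular $h(t)\ge0$ and $\sum_th(t)\le L$.

The relative entropy in this sum is a class function of $(x,y)$, and every class that occurs has total weight at least $1/4$. Hence each of these relative entropies is at most $4h(t)$. Since $\|\sqrt\mu-\sqrt\nu\|_2^2\le D(\mu\|\nu)$, it follows that
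\begin{equation}\label{eq:hel}
\big\|\sqrt{\mu_x^t}-\sqrt{\mu_y^t}\big\|_2\le4\sqrt{h(t)}\qquad\text{whenever }x\sim y.
\end{equation}
We also need the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:cs}
|\EE_\mu f-\EE_\nu f|^2\le 2\|\sqrt\mu-\sqrt\nu\|_2^2\,(\EE_\mu f^2+\EE_\nu f^2).
\end{equation}

\begin{lemma}\label{lem:dim}
For every $z\in X$ there is a linear subspace $W$ of dimension at most $Cd/\eta^2$ with the following property. If $y$ is at graph distance at most $R^{1/10}$ from $z$, then every step at $y$ is within distance $\eta$ of $W$.
\end{lemma}
\begin{proof}
Since $\sum h(t)\le L$, there is $t\in[\sqrt R,R]$ with $h(t)\le Cd/t$. Let $\EE_y$ denote expectation with respect to $\mu_y^t$. Define a positive semidefinite operator $B$ by
$$
\ip v{Bv}=t^{-1}\EE_z\ip v{\cdot-z}^2 .
$$
By \eqref{eq:mom}, $\tr B\le C$.

Fix a unit vector $v$ and put $f=\ip v{\cdot-z}$. If $y$ is at graph distance at most $R^{1/10}+1$ from $z$, then $|y-z|\le\sqrt t$, so $\EE_yf^4\le Ct^2$. Summing \eqref{eq:hel} along a path and applying \eqref{eq:cs} to $f^2$, we obtain
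$$
\EE_yf^2\le t\big(\ip v{Bv}+\kappa\big),\qquad \kappa=C\sqrt d\,R^{-3/20}.
$$
Now let $y$ be as in the statement and $w\in N(y)$. Then
$$
\EE_{y+w}f-\EE_yf=\Big(1-\frac1{4R^2}\Big)^t\ip vw ,
$$
and the factor on the right is at least $1/2$. Using \eqref{eq:hel} and \eqref{eq:cs} again,
$$
\ip vw^2\le Cd\big(\ip v{Bv}+\kappa\big).
$$
Let $W$ be spanned by the eigenvectors of $B$ with eigenvalue at least $c\eta^2/d$. Its dimension is at most $Cd/\eta^2$. If $c$ is small and $C_0$ is large, the last inequality gives $\ip vw^2\le\eta^2$ for all unit vectors $v\perp W$.
\end{proof}

Apply the lemma with $\eta=1/4$. The projections on $W$ of the steps at $z$ lie in the unit ball and are $1/2$-separated. By volume comparison and \eqref{eq:d},
\begin{equation}\label{eq:k}
k\le e^{Cd}\le R^{1/100}.
\end{equation}

\subsection{Covariance operators}
Define positive semidefinite operators of trace one by
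$$
\Sigma_0(x)=\frac1k\sum_{w\in N(x)}w\otimes w,\qquad \Sigma_t(x)=\sum_yP^t(x,y)\Sigma_0(y).
$$
The next lemma says that, on a suitable range of scales, a typical step at the start of the walk lies close to directions in which the walk is still moving at the end.

\begin{lemma}\label{lem:window}
There are $\epsilon=c\eta^4/d$ and an integer $J\le C_\eta\log d$ with the following property. For every integer $M\ge2$ with $M^J\le R^{1/10}$, there is $t\in\{1,M,\dots,M^{J-1}\}$ such that
$$
\EE\,|\Pi(X_m)w|^2\le26\eta\qquad\text{whenever } t\le m\le Mt,\quad m\equiv t\!\!\pmod2 .
$$
Here $\Pi(x)$ is the spectral projector of $\Sigma_t(x)$ for the interval $[0,\epsilon]$, the point $X_0$ is uniform in $X$, and, given the walk, $w$ is uniform in $N(X_0)$.
\end{lemma}
\begin{proof}
For $\tau>0$ the function $\psi_\tau(S)=\tr\,\tau S(S+\tau)^{-1}$ is concave on positive semidefinite operators, and is at most $\min(\tr S,\tau\operatorname{rank}S)$. Let $W$ be as in Lemma \ref{lem:dim}. By concavity, $\psi_\tau$ does not decrease when the off-diagonal blocks with respect to $W\oplus W^\perp$ are deleted. Hence, for $\tau_0=c\eta^3/d$,
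\begin{equation}\label{eq:tail}
\psi_{\tau_0}(\Sigma_t(z))\le\tau_0\dim W+\eta^2\le2\eta\qquad(t\le R^{1/10}).
\end{equation}
Put $\epsilon=\eta\tau_0$ and
$$
\Psi(t)=\frac1{|X|}\sum_x\int_{\tau_0}^1\psi_\tau(\Sigma_t(x))\,\frac{d\tau}\tau .
$$
This function is nondecreasing by concavity, and $0\le\Psi\le\log(1/\tau_0)$. With $J=\lceil\eta^{-1}\log(1/\tau_0)\rceil$, one of the listed values of $t$ therefore satisfies $\Psi(Mt)-\Psi(t)\le\eta$.

Write $m=t+2b$, and condition on $z=X_{t+b}$. By reversibility, $X_0$ and $X_m$ are then independent, with laws $\mu_z^{t+b}$ and $\mu_z^b$. Put $S=\Sigma_t(X_m)$, $\bar S=\Sigma_{t+b}(z)$, and $\Pi=\Pi(X_m)$. Both $S$ and $w\otimes w$ have conditional mean $\bar S$. In particular,
$$
\EE|\Pi w|^2=\EE\tr\Pi\bar S .
$$
Let $Q=(\bar S+\tau)^{-1}$, where $\tau\ge\tau_0$. Take expectations in the resolvent identity
$$
(S+\tau)^{-1}=Q-Q(S-\bar S)Q+Q(S-\bar S)(S+\tau)^{-1}(S-\bar S)Q,
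$$
and use $(S+\tau)^{-1}\ge\Pi/(2\tau)$. This gives
$$
\gamma_\tau:=\EE\psi_\tau(\bar S)-\EE\psi_\tau(S)\ge\frac\tau2\,\EE\|\Pi(S-\bar S)Q\|^2 .
$$
Since $\|\Pi SQ\|^2\le\epsilon/\tau^2$, we deduce that
$$
\tau\,\EE\tr\Pi\bar S^2Q^2\le4\gamma_\tau+2\epsilon/\tau .
$$
Integrate this inequality over $[\tau_0,1]$ against $d\tau/\tau$. The right-hand side gives at most $4(\Psi(t+b)-\Psi(t))+2\eta\le6\eta$. On the left we use, for $0\le a\le1$,
$$
\int_{\tau_0}^1\frac{a^2\,d\tau}{(a+\tau)^2}\ge\frac{a^2}{4(a+\tau_0)}=\frac14\Big(a-\frac{\tau_0a}{a+\tau_0}\Big).
$$
Together with \eqref{eq:tail}, this yields $\EE\tr\Pi\bar S\le24\eta+2\eta$.
\end{proof}

\section{Parallel transport of edges}\label{sec:transport}
We first show that most steps reappear at most nearby points. The regularity of the scheme will then remove the exceptions.

\subsection{Typical steps}
Since $\sum h(t)\le L$, we can fix an even integer $s$ with
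$$
2\le s\le 2L/\eta+2,\qquad h(s)\le\eta .
$$

\begin{proposition}\label{prop:most}
Let $y$ be uniform in $X$. Given $y$, let $w$ be uniform in $N(y)$, and let $y'$ be independent of $w$ with law $\mu_y^s$. Then $\EE\dist(w,N(y'))^2\le C\eta$.
\end{proposition}
\begin{proof}
Take $M=\lceil C_\eta k^2d^3L^2\rceil$ with $C_\eta$ sufficiently large. By \eqref{eq:k} and \eqref{eq:d}, we have $M^J\le R^{1/10}$ when $C_0$ is large. Let $t$ and $\Pi$ be given by Lemma \ref{lem:window}, and put $T=Mt/2$.

Run a walk from $X_0=y$, independently of $w$ and $y'$. Choose $m$ independently and uniformly among the integers in $[t,T]$ congruent to $t$ modulo $2$, and put $x=X_m$. Let $w'\in N(y')$ correspond to $w$ under the bijection of Lemma \ref{lem:match}, fixed in advance for each triple $(x,y,y')$. Put $v=w-w'$. Then
\begin{equation}\label{eq:slab}
|\ip v{X_m-y}|\le2s .
\end{equation}
Given $m,x,y,y'$, both $w$ and $w'$ are uniformly distributed. The pairs $(y,x)$ and $(y',x)$ are the endpoints of stationary walks of lengths $m$ and $m+s\le Mt$. Thus Lemma \ref{lem:window} applies to both, and $\EE|\Pi(x)v|^2\le C\eta$. Since
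$$
|v|^2\le|\Pi(x)v|^2+\epsilon^{-1}\ip v{\Sigma_t(x)v},
$$
it remains to prove that
\begin{equation}\label{eq:goal}
\EE\ip v{\Sigma_t(x)v}=2\,\EE\ip v{X_{m+t+1}-X_{m+t}}^2\le C\epsilon\eta .
\end{equation}

Put $K=(\epsilon\eta)^{-1/2}$. By \eqref{eq:mom}, the event $|X_{m+t}-X_m|>K\sqrt t$ has probability at most $C\epsilon\eta$, so its contribution to \eqref{eq:goal} is acceptable. Outside this event, \eqref{eq:slab} gives
$$
|\ip v{X_{m+t}-y}|\le\rho:=2s+2K\sqrt t .
$$

Condition on $y,y',w$. The vector $v$ still depends on the walk, but it is one of the $k$ vectors $u\in w-N(y')$. For each of these put $f_i=\ip u{X_i-y}$. The increments of $f_i$ are at most $2\le\rho$ in absolute value, and their conditional means are at most $1/R$ in absolute value. The function $g(a)=\sqrt{a^2+\rho^2}$ is convex and $1$-Lipschitz, and $g''\ge c/\rho$ on $[-2\rho,2\rho]$. Therefore
$$
\EE\big[g(f_{i+1})-g(f_i)\big]\ge\frac c\rho\,\EE\big[\mathbf 1_{\{|f_i|\le\rho\}}(f_{i+1}-f_i)^2\big]-\frac1R .
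$$
Summing over $i\le2T$ and using \eqref{eq:mom}, we find
$$
\sum_{i\le2T}\EE\big[\mathbf 1_{\{|f_i|\le\rho\}}(f_{i+1}-f_i)^2\big]\le C\rho\sqrt T .
$$
Now add these estimates over the $k$ vectors $u$, and recall that $i=m+t$ is uniform on a set of at least $T/4$ integers. The remaining contribution to \eqref{eq:goal} is at most
$$
\frac{Ck\rho}{\sqrt T}\le\frac{Ck(s+K)}{\sqrt M}\le\epsilon\eta,
$$
by the choice of $M$.
\end{proof}

\subsection{Straight lines and parallelograms}
The conclusion of Proposition \ref{prop:most} concerns four points, and such configurations are not controlled by the intersection numbers. We convert it into a statement about three points.

\begin{proposition}\label{prop:line}
For every $y\in X$ and $w\in N(y)$ there is $x\in X$ with $|x-y-800w|\le1$.
\end{proposition}
\begin{proof}
The quantity $|x-y-800w|$ is determined by the distances from $x$ to $y$ and to $y+w$. Hence the existence of $x$ depends only on the class of the directed edge $(y,y+w)$. The directed edges form one class or two classes of equal size. It therefore suffices to find $x$ for more than half of them.

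Put $\delta=1/1600$. For $z\in X$ and $a\in N(z)$ define a partial map $\theta=\theta_{z,a}$ of $X$ as follows: $\theta y=y+w$ if there is $w\in N(y)$ with $|w-a|\le\delta$. Distinct points are at distance at least $1$, so $\theta$ is well defined and injective. For the same reason, when $z$ and $y$ are fixed, different steps $a$ give different points $\theta y$.

Choose $z$ and $a$ uniformly, and choose $y$ with law $\mu=\mu_z^s$. Let $B_i$ be the set on which $\theta^i$ is undefined, and let $B'$ be the set on which $\theta$ is defined and $\mu(\theta y)<\mu(y)/2$. Proposition \ref{prop:most} gives $\EE\mu(B_1)\le C\eta$. Also,
$$
\EE\mu(B')\le\frac C{k|X|}\sum_{z,y}\sum_{w\in N(y)}\Big(\sqrt{\mu^s_z(y)}-\sqrt{\mu^s_z(y+w)}\Big)^2\le C\eta,
$$
by the symmetry of $P$ and \eqref{eq:hel}. Injectivity of $\theta$ implies
$$
\mu(B_{i+1})\le\mu(B_1)+\mu(B')+2\mu(B_i).
$$
Thus $\EE\mu(B_{800})\le 2^{800}C\eta$, and we fix $\eta$ so that this is less than $1/2$.

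If $y\notin B_{800}$, then $x=\theta^{800}y$ has the required property for the edge $(y,\theta y)$, since each of the $800$ steps is within $2\delta$ of the first. Finally, a given directed edge occurs as $(y,\theta y)$ with probability at most $1/(k|X|)$. So more than half of the directed edges have the property.
\end{proof}

\begin{proposition}\label{prop:par}
If $y\sim y'$, there is a unique bijection $\tau_{yy'}:N(y)\to N(y')$ that moves every vector by at most $1/10$.
\end{proposition}
\begin{proof}
Given $w\in N(y)$, take $x$ from Proposition \ref{prop:line} and $w'$ from Lemma \ref{lem:match}. Both $w$ and $w'$ are unit vectors, so
$$
400|w-w'|^2=800\ip{w-w'}w\le\ip{w-w'}{x-y}+|w-w'|\le4 .
$$
Uniqueness and injectivity follow because the steps at a point are $1$-separated.
\end{proof}

\section{Abelian groups and translation schemes}\label{sec:groups}

\subsection{An Abelian covering}
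Fix $o\in X$ and put $N=N(o)$. A {\em frame} is a pair $(y,f)$, where $f:N\to N(y)$ is a bijection. Each $a\in N$ acts on frames by
$$
(y,f)\mapsto(y',\tau_{yy'}f),\qquad y'=y+f(a).
$$
These maps commute. Indeed, applying $a$ and $b$ in the two orders gives points within $2/10$ of each other, and then frames whose corresponding vectors are within $4/10$ of each other. Both must coincide.

The vector $-a$ is a step at $o+a$, so there is a unique $a^-\in N$ within $1/10$ of $-a$. Similarly, each step at any point has a unique almost opposite step there. Transport preserves this pairing, again by separation. Hence, on the frames reachable from $(o,\mathrm{id})$, the maps $a$ and $a^-$ are mutually inverse.

These frames thus form an orbit of an Abelian permutation group $G$. We identify the orbit with $G$, taking $(o,\mathrm{id})$ as zero. Then $N$ is a symmetric generating subset of $G$ with $k$ elements. The projection $\pi:G\to X$ is a covering of $\Gamma$ by the Cayley graph of $(G,N)$.

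A permutation $\sigma$ of $N$ acts on frames by $(y,f)\mapsto(y,f\sigma)$, and this map carries the action of $\sigma(a)$ to the action of $a$. If it sends one frame of $G$ into $G$, it therefore preserves $G$ and is an affine map of it. Let $F$ be the group of these affine maps. It acts freely, its orbits are the fibers of $\pi$, and each element is determined by its linear part. We identify functions on $X$ with $F$-invariant functions on $G$.

For a character $\chi$ of $G$ write $\chi(a)=e^{i\vartheta_\chi(a)}$, where $\vartheta_\chi\in(-\pi,\pi]^N$. Its normalized eigenvalue is $k^{-1}\sum_a\cos\vartheta_\chi(a)$. If this is at least $1-1/(2R^2)$, then
\begin{equation}\label{eq:slow}
|\vartheta_\chi(a)|\le\beta:=\frac{\pi\sqrt k}{2R}\le R^{-0.99}\qquad(a\in N).
\end{equation}
Let $U$ be the eigenspace of $\Gamma$ with normalized eigenvalue $1-1/(2R^2)$, and let $\Xi$ be the set of characters occurring in its elements. These characters satisfy \eqref{eq:slow}, and $U$ contains the coordinate functions of $\pi$.

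Define matrices $A^{(j)}$ on $X$ by
$$
(A^{(j)}f)(g)=\sum_{a\in N}f(g+ja).
$$
This makes sense because the linear parts of $F$ permute $N$.

\begin{lemma}\label{lem:mult}
$A^{(j)}\in\fA$ for every $j\ge1$.
\end{lemma}
\begin{proof}
For $b\in N$, the function $D_b(g)=\pi(g+b)-\pi(g)$ takes unit vector values. For $a\in N$, the sequence $j\mapsto D_b(g+ja)$ extends to an exponential sum on the real line with frequencies in $[-\beta,\beta]$. If $S$ is the supremum of its norm, Bernstein's inequality bounds its derivative by $\beta S$. Hence $S\le1+\beta S$, and
$$
|D_b(g+a)-D_b(g)|\le2\beta .
$$
So for $j\le k$, the displacement along the walk $a_1,\dots,a_j$ from $\pi(g)$ differs from $\sum_iD_{a_i}(g)$ by at most $2\beta k^2\le1/10$.

If all the $a_i$ are equal, this displacement has length at least $j-1/10$. Otherwise two of the unit vectors $D_{a_i}(g)$ are at distance at least $1$, and the length is at most $j-2+\sqrt3+1/10<j-1/8$. Consequently $A^{(j)}$ is the entrywise product of $A^j$ with the indicator of the pairs at distance greater than $j-1/8$. This proves the lemma for $j\le k$.

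For larger $j$, Newton's identities express the $j$th power sum of $k$ commuting translations as a polynomial in the first $k$ power sums.
\end{proof}

\subsection{Triviality of the covering}
We use Minkowski's theorem that the order of a finite subgroup of $GL_r(\mathbb Z)$ divides $(2r)!$; see \cite[Ch.~IX]{new}.

\begin{lemma}\label{lem:rank}
If some characters satisfying \eqref{eq:slow} have vectors $\vartheta_\chi$ spanning a real space of dimension $r$, then $|G|\ge R^{0.9r}$. Moreover, $|F|\le\sqrt R$.
\end{lemma}
\begin{proof}
Choose $\chi_1,\dots,\chi_r$ with linearly independent vectors. We have $r\le k$, so $r\beta R^{0.9}<\pi$. Hence the characters $\prod\chi_i^{n_i}$, $0\le n_i\le R^{0.9}$, are distinct. This proves the first claim.

Now let $r$ be the dimension for $\Xi$. The vectors $\vartheta_\chi/2\pi$, $\chi\in\Xi$, are rational, so they generate a lattice of rank $r$, on which $F$ acts. The action is faithful. Indeed, if an element acts trivially and its linear part sends $a$ to $a'$, then $\chi(a)=\chi(a')$ for all $\chi\in\Xi$. Thus $\pi(a)=\pi(a')$ and $a=a'$.

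It follows that $|F|\le(2r)!\le(2k)^{2r}\le R^{0.1r}$. Since $|G|\le n|F|$, the first claim gives $r\le2d$. Therefore $|F|\le(4d)^{4d}\le\sqrt R$ by \eqref{eq:d}.
\end{proof}

\begin{proposition}\label{prop:F}
The group $F$ is trivial.
\end{proposition}
\begin{proof}
The eigenvalues of $A^{(1)},\dots,A^{(k)}$ on a character $\chi$ determine the multiset $\{\chi(a):a\in N\}$, and conversely. Split $U$ into joint eigenspaces of these matrices. Let $E\in\fA$ be the projector on one of them, and let $\Xi'\subset\Xi$ be the set of characters occurring in it. The vectors $\vartheta_\chi$, $\chi\in\Xi'$, have the same multiset of coordinates, and hence the same length.

Each $F$-orbit $O\subset\Xi'$ supports, up to a scalar, exactly one invariant function $\sum_{\chi\in O}c_\chi\chi$, and we can take $|c_\chi|=1$. Up to a positive factor, the kernel of $E$ is therefore
$$
\sum_{\chi,\chi'}e(\chi,\chi')\,\chi(x)\overline{\chi'(y)},\qquad e(\chi,\chi')=c_\chi\overline{c_{\chi'}}/|O|,
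$$
where the sum is over the pairs lying in a common orbit $O$.

Put $m=|F|$, so that $4m\beta<\pi$. For $\chi_1,\dots,\chi_m\in\Xi'$, the product $\chi_1\cdots\chi_m$ has vector $\sum_i\vartheta_{\chi_i}$. By strict convexity of the Euclidean norm, it has the same multiset of values as the characters $\chi^m$, $\chi\in\Xi'$, only if all its factors are equal. Multiply the $m$th entrywise power of $E$, on both sides, by the projector in $\fA$ belonging to this multiset. We find that
$$
\sum_{\chi,\chi'}e(\chi,\chi')^m\,\chi(x)^m\,\overline{\chi'(y)}^{\,m}
$$
is the kernel of an element of $\fA$. Its diagonal must be constant.

We claim that no cancellation occurs on the diagonal. Write the elements of $F$ as $x\mapsto\sigma x+t_\sigma$, and let $b=\sum_\sigma t_\sigma$ be the sum of the orbit of zero. Since $F$ permutes this orbit, $\sigma b+mt_\sigma=b$. If $\chi'=\chi\sigma$, invariance gives $c_{\chi'}=c_\chi\chi(t_\sigma)$. Hence
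$$
e(\chi,\chi')^m=|O|^{-m}\,\overline{\chi(b)}\,\chi'(b).
$$
The argument of this coefficient depends only on $\chi\overline{\chi'}$. That character is in turn determined by $(\chi\overline{\chi'})^m$, because $4m\beta<\pi$. This proves the claim.

A pair $\chi\ne\chi'$ in one orbit would thus make the diagonal nonconstant. So $F$ fixes every element of $\Xi$, and we saw in Lemma \ref{lem:rank} that this action is faithful.
\end{proof}

We can now state the result for arbitrary commutative schemes.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Suppose that a graph of a commutative association scheme on $n\ge16$ points has a normalized eigenvalue $1-\lambda$ with
$$
0<\lambda\le\exp\big(-C\sqrt{\log n\log\log n}\,\big).
$$
Then some quotient scheme has a graph, a connected component of which is a Cayley graph of an Abelian group with all generators of order at least $\lambda^{-1/3}$.
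\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:real}. Condition \eqref{eq:R} holds if $C$ is large. By Proposition \ref{prop:F}, $\Gamma$ is the Cayley graph of $(G,N)$. For $a\in N$ we have $\pi(a)\ne\pi(0)$, so $\chi(a)\ne1$ for some $\chi\in\Xi$. By \eqref{eq:slow}, the order of $a$ is at least $2\pi/\beta\ge R^{0.99}\ge\lambda^{-1/3}$.
\end{proof}

\subsection{Primitive schemes}
So far the translations are known to preserve one graph. In the primitive case they preserve every class. The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every primitive commutative association scheme $\cX$ on $n\ge16$ points satisfies at least one of the following:

(a) $\cX$ is a translation scheme on an elementary Abelian group;

(b) every graph of $\cX$ has spectral gap at least $\exp(-C\sqrt{\log n\log\log n})$ and diameter at most $\exp(C\sqrt{\log n\log\log n})$.
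\end{theorem}
\begin{proof}
If a regular graph has gap $\lambda>0$, the transition probabilities of its lazy walk differ from $1/n$ by at most $(1-\lambda/2)^t$. So its diameter is at most $1+2L/\lambda$. It therefore suffices to derive (a) from \eqref{eq:R}. In that case $X=G$ by Propositions \ref{prop:real} and \ref{prop:F}.

Let $p$ be a prime dividing $|G|$. The connected components of $A^{(p)}\in\fA$ are the cosets of the proper subgroup $pG$. By primitivity $pG=0$. Thus $G$ is a vector space over $\ff_p$, and $p\ge R^{0.99}$ by the proof of Theorem \ref{thm:general}.

Let $\fA_0$ consist of the translation invariant matrices in $\fA$. It contains the all-one matrix and is closed under $\circ$. Hence it is spanned by the indicators of the relations $y-x\in T$, where $T$ runs over a partition of $G$.

\smallskip
{\em Step 1: each block $T$ meets every affine line in at most $5^{2d}$ points.}
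Let $1-\lambda_1$ be the second largest normalized eigenvalue of $\Gamma$, and let $\Omega$ be the set of characters belonging to it. They satisfy \eqref{eq:slow}. By Lemma \ref{lem:rank}, their vectors span a space of dimension at most $2d$. For distinct $\chi,\chi'\in\Omega$, the character $\chi\overline{\chi'}$ has normalized eigenvalue at most $1-\lambda_1$. From $2u^2/\pi^2\le1-\cos u\le u^2/2$, $|u|\le\pi$, we get
$$
|\vartheta_\chi|^2\le\pi^2k\lambda_1/2,\qquad|\vartheta_\chi-\vartheta_{\chi'}|^2\ge2k\lambda_1 .
$$
Volume comparison gives $|\Omega|\le5^{2d}<p$.

The projector on this eigenspace lies in $\fA_0$, so $\sum_{\chi\in\Omega}\chi(v)$ is constant for $v\in T$. By primitivity, the common kernel of the characters in $\Omega$ is zero. Regard these characters as linear forms $\ell:G\to\ff_p$. A multiset of $p$th roots of unity of given size is determined by its sum. Hence the multiset $\{\ell(v):\ell\in\Omega\}$ is the same for all $v\in T$.

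Let $z\ne0$. The values $\ell(z)$ are not all zero, and $|\Omega|<p$. By Newton's identities, $\sum_\ell\ell(z)^i\ne0$ for some $1\le i\le|\Omega|$. Then $j\mapsto\sum_\ell\ell(v+jz)^i$ is a polynomial of degree $i$ over $\ff_p$. It takes a single value on the set of $j$ with $v+jz\in T$, so this set has at most $|\Omega|$ elements.

\smallskip
{\em Step 2: $\fA=\fA_0$.}
Let $B\in\fA$. Taking entrywise products with elements of $\fA_0$, we may assume that $B(x,x+v)$ vanishes unless $v$ lies in a given block $T$. Expand in characters of $x$:
$$
B(x,x+v)=\sum_\chi\chi(x)\,b_\chi(v).
$$
Each $b_\chi$ is supported on $T$. Since $B$ commutes with $A^{(j)}$,
\begin{equation}\label{eq:comm}
\sum_{a\in N}\big(\chi(ja)-1\big)\,b_\chi(v-ja)=0\qquad(v\in G,\ j\ge1).
\end{equation}
Suppose that $\chi\ne1$ and $b_\chi(v_0)\ne0$. Choose $a_0\in N$ with $\chi(a_0)\ne1$. For $1\le j<p$, put $v=v_0+ja_0$ in \eqref{eq:comm}. The term with $a=a_0$ is nonzero, so there is $a\ne a_0$ with $v_0+j(a_0-a)\in T$. Step 1 now gives $p-1\le k\,5^{2d}$. This contradicts $p\ge R^{0.99}$, in view of \eqref{eq:k} and \eqref{eq:d}. Thus $B$ is translation invariant.
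\end{proof}

\section{Applications: multiplicities and Gelfand pairs}\label{sec:appl}
Although Theorem \ref{thm:main} places no restriction on the multiplicities, it implies a bound for them.

\begin{corollary}
If a primitive commutative scheme on $n\ge16$ points is not a translation scheme, then all its nontrivial multiplicities are at least $c\sqrt{\log n/\log\log n}$.
\end{corollary}
\begin{proof}
By the proof of Proposition \ref{prop:real}, a nontrivial primitive idempotent of rank $m$ gives $n$ distinct unit vectors in $\mathbb R^{2m}$. By volume comparison, two of them are at a distance $\delta\le2/(n^{1/(2m)}-1)$. The graph containing this pair has normalized eigenvalue $1-\delta^2/2$. Theorem \ref{thm:main} then gives $L/m\le C\sqrt{L\log L}$.
\end{proof}

The orbitals of a finite Gelfand pair form a commutative scheme, which is primitive exactly when the subgroup is maximal. The next statement is therefore a special case of Theorem \ref{thm:main}. Its proof does not use the classification of finite simple groups.

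\begin{corollary}
Consider a primitive permutation group of degree $n\ge16$ with multiplicity-free permutation character. Either all its orbitals are preserved by one regular elementary Abelian group, or each of its nontrivial undirected orbital graphs has diameter at most $\exp(C\sqrt{\log n\log\log n})$.
\end{corollary}

\end{document}
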